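\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
\newcommand{\rH}{\mathrm H}
\newcommand{\rt}{\mathrm t}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sext}{\mathcal{E}xt}

\begin{document}

\title[Ulrich bundles from two hyperplane sections]{Ulrich bundles on cubic fourfolds\\ from two hyperplane sections}
\author{Claude}
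\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Faenzi and Kim that every smooth cubic fourfold carries an Ulrich bundle of rank $6$. We write down Pfaffian representations of two hyperplane sections and assemble them into an $18\times 18$ matrix of linear forms, whose cokernel is the bundle. The argument needs no deformation theory, treats all smooth cubic fourfolds at once, and is valid in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^N$ be a projective variety. A non-zero coherent sheaf $\sU$ on $X$ is called \emph{Ulrich} when the twists $\sU(-1),\ldots,\sU(-\dim X)$ have no cohomology. The notion goes back to \cite{Ulr84} and was brought into projective geometry by Eisenbud and Schreyer \cite{ES03}. Every hypersurface carries such a sheaf \cite{BH89}, but the least possible rank, the \emph{Ulrich complexity} $\mathrm{uc}(X)$, is seldom known. It equals $1$ for smooth cubic surfaces, which are determinantal, and $2$ for smooth cubic threefolds, which are Pfaffian \cite{Bea00}.

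The case of very general cubic fourfolds was settled by Faenzi and Kim. They proved the following statement in characteristic different from $2$ \cite[Theorem 1]{FK22}. Our purpose is to give a short proof of it, over an arbitrary algebraically closed field. Let $H_X$ be the hyperplane class and put $\gamma=3-H_X^2+\frac14H_X^4$.

\begin{mainthm}\label{main}
Let $X=\{f=0\}\subset\PP^5$ be a smooth cubic fourfold. There is a matrix of linear forms $M:18\sO_{\PP^5}(-1)\to18\sO_{\PP^5}$, with $\det(M)=f^6$, whose cokernel $\sU$ is an Ulrich bundle of rank $6$ on $X$ satisfying $\ch(\sU(-1))=2\gamma$.
\end{mainthm}

Kim and Schreyer showed that no smaller rank occurs on a very general complex cubic fourfold \cite[Proposition 2.5]{KS20}. So one recovers the consequence drawn in \cite{FK22}.

\begin{cor*}
The Ulrich complexity of a very general complex cubic fourfold is $6$.
\end{cor*}

The proof in \cite{FK22} starts from a non-reflexive extension of two Lehn--Lehn--Sorger--van Straten sheaves and shows that its general deformation is Ulrich after a twist. It relies on the unobstructedness of simple objects in the Kuznetsov category, on a study of the reflexive hulls of the deformed sheaves, and on a dimension count involving the Lehn--Lehn--Sorger--van Straten eightfold. A further argument is needed for fourfolds containing planes or cubic scrolls. The later construction of Ulrich bundles from instantons by Casnati, Faenzi and Galluzzi \cite{CFG25} also proceeds by deformation.

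\medskip

Here is the idea of our proof. Cut $X$ by two hyperplanes $x=0$ and $y=0$, obtaining threefolds $W_1$ and $W_2$ which meet along a cubic surface $Y$. Let $A$ and $B$ be $6\times6$ matrices of linear forms presenting Ulrich bundles of rank $2$ on $W_1$ and $W_2$. If they satisfy one compatibility condition along $Y$, then:
\[
fI=APB+yAQ+xRB+xyS
\]
for some matrices of linear forms $P,Q,R,S$, and we may take:
\begin{equation}\label{M}
M=\begin{pmatrix}P&Q&xI\\ R&S&-A\\ yI&-B&0\end{pmatrix}.
\end{equation}
To meet the condition, we choose the two bundles so that their restrictions to $Y$ are extensions of line bundles of twisted cubics. Such a bundle is given by a closed formula, once a line on the threefold is chosen. The condition then becomes a statement about lines and conics in $\PP^2$.

Several ingredients have antecedents. We borrow from \cite[\S2.2]{FK22} the use of two twisted cubics on $Y$ meeting twice, and the filtration \eqref{filtration}, which we reprove. That cubic threefolds are Pfaffian is due to Adler and Ramanan in the general case \cite{AR96}, to Beauville, building on work of Markushevich and Tikhomirov, in the smooth case \cite{Bea00}, and to Comaschi in the singular case \cite{Com20}. We give a direct argument because we must control the restriction to $Y$. Li, Pertusi and Zhao \cite{LPZ22} used rank $2$ bundles on hyperplane sections to produce objects of the Kuznetsov category, and we were led to \eqref{M} by seeking $\sU$ as an extension of two objects of this kind. The passage from a sum of matrix products to a block determinant is a familiar device, see \cite{Val79}. The shape of \eqref{M} recalls Strassen's commutator matrix \cite{Str83} and the constructions of \cite{BH89}. No result of \cite{FK22} is used below. That paper contains a second theorem, on families of stable bundles and higher ranks, which we do not address.

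\medskip

Section \ref{section:background} fixes notation and lists the classical facts that we use. In Section \ref{section:cubics} we construct the two Pfaffian representations and check their compatibility. In Section \ref{section:gluing} we glue them and prove Theorem \ref{main}.

\section{Background}\label{section:background}

The ground field $\kk$ is algebraically closed, of any characteristic.

\subsection{Notation and Lefschetz theorems}\label{lefschetz}

We write $n\sE$ for $\sE^{\oplus n}$, $I$ for an identity matrix and $N^\rt$ for the transpose of $N$. Chern characters are taken in $\ell$-adic cohomology, or in rational cohomology if $\kk=\mathbb C$. For a smooth cubic fourfold $X$ and $j\neq2$, the group $\rH^{2j}(X)$ is spanned by $H_X^j$, by the weak Lefschetz theorem and Poincar\'e duality. The Picard group of a smooth hypersurface of dimension at least $3$ is generated by the hyperplane class \cite[XII, Corollaire 3.7]{Gro68}. These facts serve only to compute $\ch(\sU)$.

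\subsection{Linear factorizations}

We use the following special case of the matrix factorizations of \cite{Eis80}.

\begin{defn}
A \emph{linear factorization of size $n$} of a non-zero cubic form $g$ is a pair $(A,A')$ of $n\times n$ matrices, of linear and quadratic forms respectively, such that $AA'=A'A=gI$.
\end{defn}

The transposed pair is again a linear factorization. If $g$ defines a surface $Y\subset\PP^3$, then $A:n\sO_{\PP^3}(-1)\to n\sO_{\PP^3}$ is injective, $\coker(A)$ is an $\sO_Y$-module, and its $n$ given generators form a basis of $\rH^0(\coker(A))$.

An alternating $6\times6$ matrix $A$ of linear forms with $\Pf(A)=\pm g$ is part of a linear factorization of $g$. The entries of $A'$ are, up to sign, the $4\times4$ Pfaffians of $A$.

\subsection{Cubic surfaces and twisted cubics}

Let $Y=\{g=0\}\subset\PP^3$ be a smooth cubic surface, with hyperplane class $H=-K_Y$. It contains $27$ lines. A \emph{twisted cubic class} is a divisor class $C$ with $C^2=1$ and $C\cdot H=3$. Classically, there are $72$ such classes, and each of them is the pull-back of a line by a morphism $Y\to\PP^2$ which is the blow-up of six points, no three collinear. The class $C$ and the exceptional curves $E_1,\ldots,E_6$ form a basis of $\mathrm{Pic}(Y)$, and $H=3C-E_1-\cdots-E_6$. See \cite[Chapter IV]{Man86} and \cite[\S V.4]{Har77}. In particular $\sO_Y(C)$ is globally generated and:
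\begin{equation}\label{plane}
\rH^i(\sO_Y(jC))\simeq\rH^i(\sO_{\PP^2}(j)),\qquad\mbox{for all $i,j$}.
\end{equation}
As in \cite{FK22}, we put $C^\rt=2H-C$. This is again a twisted cubic class. The next lemma is well known, cf.\ \cite{Bea00}.

\begin{lem}\label{determinantal}
Let $C$ be a twisted cubic class on $Y$.
\begin{enumerate}[label=\roman*)]
\item We have $\rH^*(\sO_Y(C-H))=\rH^*(\sO_Y(2C-H))=0$.
\item There is a $3\times3$ matrix $N$ of linear forms on $\PP^3$ with:
\[
\det(N)=g,\qquad\coker(N)\simeq\sO_Y(C),\qquad\coker(N^\rt)\simeq\sO_Y(C^\rt).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part i) follows from \eqref{plane} with $j=-1,-2$ and Serre duality. The sheaf $\sO_Y(C-2H)=\sO_Y(-C^\rt)$ has no cohomology either, so $\sO_Y(C)$ is Ulrich. An Ulrich sheaf on a hypersurface is the cokernel of a square matrix $N$ of linear forms, of size its number of independent sections \cite[Proposition 2.1]{ES03}, here $3$. The cubic $\det(N)$ defines $Y$, so it equals $g$ after rescaling. Finally $\coker(N^\rt)\simeq\sext^1_{\PP^3}(\sO_Y(C),\sO_{\PP^3}(-1))\simeq\sO_Y(2H-C)$.
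\end{proof}

\section{Twisted cubics and bundles of rank two}\label{section:cubics}

In this section $Y$ is a smooth cubic surface.

\subsection{From a cubic surface to a cubic threefold}

We first show that a determinantal representation of $Y$ gives a Pfaffian representation of any cubic threefold through $Y$.

\begin{prop}\label{pfaffian}
Let $W=\{w=0\}\subset\PP^4$ be a cubic threefold having $Y$ as its section by a hyperplane $\PP^3$, and let $C$ be a twisted cubic class on $Y$. Then $w$ has a linear factorization $(A,A')$ of size $6$ with an exact sequence:
\[
0\to\sO_Y(C)\to\coker(A|_{\PP^3})\to\sO_Y(C^\rt)\to0.
\]
\end{prop}

\begin{proof}
Pick a point $p\in Y$ lying on none of the $27$ lines. The lines of $W$ through $p$ are parametrized by the common zeros of three forms, of degrees $1,2,3$, in the projective $3$-space of directions at $p$. So there is such a line $L$, and it is not contained in the hyperplane $\PP^3$. Choose coordinates $(z_0:\cdots:z_4)$ such that this hyperplane is $\{z_4=0\}$ and $L$ passes through $(0:0:0:0:1)$. Lemma \ref{determinantal} gives a matrix $N$ of linear forms in $z_0,\ldots,z_3$, presenting $\sO_Y(C)$, such that:
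\[
w=\det(N)+z_4q,\qquad\mbox{for some quadratic form $q$}.
\]

Take $0\ne v\in\kk^3$ with $N(p)v=0$. In $\PP^3$, the three entries of $Nv$ cut out a linear space which contains $p$ and lies in $Y=\{\det(N)=0\}$. By the choice of $p$, this space is $\{p\}$. Hence in $\PP^4$ the entries of $Nv$ generate the ideal of $L$. Both $w$ and $\det(N)$ vanish on $L$ while $z_4$ does not, so $q$ vanishes on $L$. Therefore $q=u^\rt Nv$ for a column $u$ of three linear forms.

For columns $a,b$ of length $3$, expanding the Pfaffian gives:
\[
\Pf\begin{pmatrix}[a]&N\\-N^\rt&[b]\end{pmatrix}=a^\rt Nb-\det(N),
\qquad\mbox{where}\quad
[a]=\begin{pmatrix}0&a_3&-a_2\\-a_3&0&a_1\\a_2&-a_1&0\end{pmatrix}.
\]
So the following alternating matrix of linear forms has Pfaffian $-w$, and is thus part of a linear factorization of $w$:
\[
A=\begin{pmatrix}[u]&N\\-N^\rt&-z_4[v]\end{pmatrix}.
\]
On $\PP^3$ the lower right block vanishes. There $A$ maps the last three summands of the source to the first three of the target by $N$, and induces the injective map $-N^\rt$ on the quotients. The snake lemma gives the required sequence.
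\end{proof}

\subsection{Matched sheaves}

The compatibility condition mentioned in the introduction is the following.

\begin{defn}
Two coherent sheaves $\sE_1,\sE_2$ on $Y$ are \emph{matched} if there are bases $s_1,\ldots,s_n$ of $\rH^0(\sE_1)$ and $t_1,\ldots,t_n$ of $\rH^0(\sE_2)$ such that:
\[
s_1\otimes t_1+\cdots+s_n\otimes t_n=0\qquad\mbox{in $\rH^0(\sE_1\otimes\sE_2)$}.
\]
\end{defn}

\begin{lem}\label{products}
Let $C,D$ be twisted cubic classes on $Y$ with $C\cdot D=2$.
\begin{enumerate}[label=\roman*)]
\item The line bundles $\sO_Y(C)$ and $\sO_Y(D)$ are matched.
\item The product map $\rH^0(\sO_Y(C))\otimes\rH^0(\sO_Y(D^\rt))\to\rH^0(\sO_Y(C+D^\rt))$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
Use the blow-down given by $C$ to write $D=2C-\sum m_iE_i$. From $D\cdot H=3$ and $D^2=1$ we get $\sum m_i=\sum m_i^2=3$. So $D=2C-E_1-E_2-E_3$ after renumbering. Choose coordinates $s_1,s_2,s_3$ on $\PP^2$ such that $E_1,E_2,E_3$ lie over the coordinate points. They form a basis of $\rH^0(\sO_Y(C))$, while $\rH^0(\sO_Y(D))$ is the space of conics through these points. Given non-zero scalars $\lambda_1,\lambda_2,\lambda_3$ with sum zero, the conics $t_i=\lambda_is_1s_2s_3/s_i$ form a basis of this space, and $\sum s_it_i=0$. This proves i).

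For ii), let $\sK$ be the kernel of the evaluation map $3\sO_Y\to\sO_Y(C)$. It is a bundle of rank $2$ with determinant $\sO_Y(-C)$, and it suffices to show $\rH^1(\sK(D^\rt))=0$. Apply i) to $C$ and the twisted cubic class:
\[
D'=2C-E_4-E_5-E_6=C+H-D.
\]
The resulting basis of $\rH^0(\sO_Y(D'))$ defines a nowhere vanishing map $\sO_Y(-D')\to3\sO_Y$ with image in $\sK$. Hence we have:
\begin{equation}\label{filtration}
0\to\sO_Y(-D')\to\sK\to\sO_Y(D'-C)\to0.
\end{equation}
Twisting by $D^\rt=2H-D$, we obtain:
\[
0\to\sO_Y(C^\rt-H)\to\sK(D^\rt)\to\sO_Y(2D^\rt-H)\to0.
\]
By Lemma \ref{determinantal}, the two outer terms have no cohomology.
\end{proof}

The next result holds whatever the extension classes are. This is why no genericity is required of the choices made in Proposition \ref{pfaffian}.

\begin{prop}\label{matched}
Let $C,D$ be twisted cubic classes on $Y$ with $C\cdot D=2$. Then any two $\sO_Y$-modules $\sE_1,\sE_2$ fitting into the following exact sequences are matched:
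\[
0\to\sO_Y(C)\to\sE_1\to\sO_Y(C^\rt)\to0,\qquad
0\to\sO_Y(D^\rt)\to\sE_2\to\sO_Y(D)\to0.
\]
\end{prop}

\begin{proof}
We also have $C^\rt\cdot D^\rt=2$. So Lemma \ref{products} i) gives bases $(s_i)$, $(\bar t_i)$, $(\bar s'_i)$, $(t'_i)$ of the spaces of sections of $\sO_Y(C)$, $\sO_Y(D)$, $\sO_Y(C^\rt)$, $\sO_Y(D^\rt)$ respectively, such that $\sum s_i\bar t_i=0$ and $\sum\bar s'_it'_i=0$. By \eqref{plane}, $\rH^1(\sO_Y(C))=\rH^1(\sO_Y(D^\rt))=0$. Thus we can lift $\bar s'_i$ to $s'_i\in\rH^0(\sE_1)$ and $\bar t_i$ to $t_i\in\rH^0(\sE_2)$. Then $(s_i,s'_i)$ and $(t_i,t'_i)$ are bases of $\rH^0(\sE_1)$ and $\rH^0(\sE_2)$. Consider:
\[
\sigma=\sum_{i=1}^3s_i\otimes t_i+\sum_{i=1}^3s'_i\otimes t'_i\in\rH^0(\sE_1\otimes\sE_2).
\]
The first sum is a section of $\sO_Y(C)\otimes\sE_2$ with zero image in $\sO_Y(C+D)$. The second is a section of $\sE_1\otimes\sO_Y(D^\rt)$ with zero image in $\sO_Y(C^\rt+D^\rt)$. So both are sections of the subbundle $\sO_Y(C)\otimes\sO_Y(D^\rt)$. By Lemma \ref{products} ii), we have $\sigma=\sum_{i,j}c_{ij}\,s_i\otimes t'_j$ for some $c_{ij}\in\kk$. Replacing each lift $s'_j$ by $s'_j-\sum_ic_{ij}s_i$, we get $\sigma=0$.
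\end{proof}

\section{Gluing two hyperplane sections}\label{section:gluing}

Let $X=\{f=0\}\subset\PP^5$ be a smooth cubic fourfold. By Bertini's theorem, we may choose two of the coordinates, $x$ and $y$, so that the following are smooth:
\[
W_1=X\cap\{x=0\},\qquad W_2=X\cap\{y=0\},\qquad Y=W_1\cap W_2.
\]
Forms on a coordinate subspace are regarded as forms on $\PP^5$ in the remaining variables. A bar over a form or a matrix means restriction to $\PP^3=\{x=y=0\}$. We put $g=\bar f$.

\subsection{The block matrix}

\begin{thm}\label{gluing}
Let $(A,A')$ and $(B,B')$ be linear factorizations of size $n$ of $f|_{x=0}$ and $f|_{y=0}$ respectively. Assume that $\sE_1=\coker(\bar A)$ and $\sE_2=\coker(\bar B^\rt)$ are matched. Then there are $n\times n$ matrices of linear forms $P,Q,R,S$ such that the matrix $M$ of \eqref{M} has determinant $(-f)^n$, and $\sU=\coker(M)$ is an Ulrich bundle of rank $n$ on $X$ with $\ch(\sU(-1))=\frac n3\gamma$.
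\end{thm}

\begin{proof}
There are four steps.

\begin{step}
Find a matrix of linear forms $P$ with $\bar A'=P\bar B$ and $\bar B'=\bar AP$.
\end{step}

After constant changes of basis in the two factorizations, we may assume that the given generators $s_i$ of $\sE_1$ and $t_i$ of $\sE_2$ satisfy $\sum s_i\otimes t_i=0$. On each standard affine chart of $\PP^3$, the module $\sE_1\otimes\sE_2$ is the quotient of the module of $n\times n$ matrices by the matrices of the form $\bar AU+V\bar B$, and $\sum s_i\otimes t_i$ is the class of $I$. So on each chart we can write $I=\bar AU+V\bar B$. Multiplying by $\bar A'$ on the left and by $\bar B'$ on the right gives:
\[
\bar A'\bar B'=g\,(U\bar B'+\bar A'V).
\]
The entries of $\bar A'\bar B'$ are thus quartic forms vanishing on $Y$. Hence $\bar A'\bar B'=gP$ for a matrix $P$ of linear forms. Multiply this equality by $\bar B$ on the right, or by $\bar A$ on the left, and cancel $g$. We get $\bar A'=P\bar B$ and $\bar B'=\bar AP$.

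\begin{step}
Find matrices of linear forms $Q,R,S$ with:
\begin{equation}\label{identity}
fI=APB+yAQ+xRB+xyS.
\end{equation}
\end{step}

By Step 1, the entries of $A'-PB$ and $B'-AP$ are quadrics in the ideal $(x,y)$. So there are matrices of linear forms $Q$ and $R$ such that:
\[
A'\equiv PB+yQ\pmod x,\qquad B'\equiv AP+xR\pmod y.
\]
The matrix of cubic forms $fI-APB-yAQ-xRB$ is congruent to $fI-AA'\equiv0$ modulo $x$, and to $fI-B'B\equiv0$ modulo $y$. It is therefore divisible by $xy$, which defines $S$.

\begin{step}
Show that $\sU$ is an Ulrich bundle of rank $n$.
\end{step}

By \eqref{identity}, we have:
\[
\begin{pmatrix}I&0&0\\A&xI&0\\0&0&I\end{pmatrix}
M
\begin{pmatrix}I&B&0\\0&yI&0\\0&0&I\end{pmatrix}
=
\begin{pmatrix}P&PB+yQ&xI\\AP+xR&fI&0\\yI&0&0\end{pmatrix}.
\]
Taking determinants and cancelling $(xy)^n$, we get $\det(M)=(-f)^n$. So $\sU$ has support $X$ and there is an exact sequence:
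\begin{equation}\label{resolution}
0\to3n\sO_{\PP^5}(-1)\xrightarrow{M}3n\sO_{\PP^5}\to\sU\to0.
\end{equation}
On the open set $\{xy\ne0\}$, the two triangular factors above are invertible, and the blocks $xI$ and $yI$ on the right-hand side can be used to clear the rest of the first block row and column. Therefore:
\begin{equation}\label{trivial}
\sU\simeq n\sO_X\qquad\mbox{over $\{xy\neq0\}$}.
\end{equation}

By \eqref{resolution} and the Auslander--Buchsbaum formula, $\sU$ is Cohen--Macaulay of dimension $4$. In particular, it has no non-zero subsheaf of smaller dimension. Since $f$ annihilates $\sU$ on a dense open subset of $X$ by \eqref{trivial}, it annihilates $\sU$ everywhere. Thus $\sU$ is a maximal Cohen--Macaulay sheaf on the smooth variety $X$. So it is locally free, of rank $n$ by \eqref{trivial}. Finally, $\rH^*(\sO_{\PP^5}(-j))=0$ for $1\le j\le5$, so \eqref{resolution} gives $\rH^*(\sU(-j))=0$ for $1\le j\le4$.

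\begin{step}
Compute the Chern character.
\end{step}

By \eqref{trivial} and the localization sequence for Chow groups \cite[Proposition 1.8]{Ful98}, the class $c_2(\sU)$ is a combination of surfaces contained in $W_1$ or $W_2$. The Picard groups of these smooth threefolds are generated by the hyperplane class, so $c_2(\sU)$ is a multiple of $H_X^2$. By \S\ref{lefschetz}, it follows that $\ch(\sU)\in\QQ[H_X]$.

Let $\iota:X\to\PP^5$ be the inclusion and $h$ the hyperplane class of $\PP^5$. We have $\iota_*(H_X^j)=3h^{j+1}$, so $\iota_*$ is injective on $\QQ[H_X]$. Grothendieck--Riemann--Roch and \eqref{resolution} give:
\[
\iota_*\left(\ch(\sU)\cdot\frac{1-e^{-3H_X}}{3H_X}\right)=3n(1-e^{-h})=\iota_*\left(n\cdot\frac{1-e^{-H_X}}{H_X}\right),
\]
where the fractions stand for power series in $H_X$. Hence $\ch(\sU)=3n/(1+e^{-H_X}+e^{-2H_X})$, and:
\[
\ch(\sU(-1))=\frac{3n}{e^{H_X}+1+e^{-H_X}}=\frac{3n}{3+H_X^2+\frac1{12}H_X^4}=\frac n3\left(3-H_X^2+\frac14H_X^4\right).\qedhere
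\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take a twisted cubic class $C$ on $Y$ and put $D=2C-E_1-E_2-E_3$. This is a twisted cubic class with $C\cdot D=2$. Proposition \ref{pfaffian}, applied to $W_1$ and $C$, gives a linear factorization $(A,A')$ of $f|_{x=0}$ of size $6$. Applied to $W_2$ and $D^\rt$, it gives one of $f|_{y=0}$, whose transpose we call $(B,B')$. The sheaves $\coker(\bar A)$ and $\coker(\bar B^\rt)$ fit into the two sequences of Proposition \ref{matched}, so they are matched. Theorem \ref{gluing} with $n=6$ now yields Theorem \ref{main}. \qed

\end{document}
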